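\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\def\Gp{\mathbb{G}_p}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}
\def\dens{\operatorname{dens}}
\def\last{\operatorname{last}}
\def\cov{\operatorname{cov}(\mathcal M)}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The separable extension problem for quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nonzero separable $p$-Banach space which is separably injective amongst $q$-Banach spaces exists if and only if $p<q$ or $q=1$.

For $p<q$ the $p$-Gurari\u\i\ space $\Gp$ is an example. Although it is separable, it is even of universal disposition, in the isomorphic sense, for all separable $q$-Banach spaces. In particular, for $p<1$ it contains every separable Banach space and has the extension property which, by Zippin's theorem, singles out $c_0$ among infinite-dimensional separable Banach spaces.

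The case $p=q<1$ answers a question of Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s. We also prove that $\Gp$ is a $K$-space and is not isotropic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Sobczyk \cite{sob} proved in 1941 that $c_0$ is separably injective: an operator into $c_0$, defined on a subspace of a separable Banach space, always extends to the whole space. The separable extension problem asked for all the separable Banach spaces with this property. Zippin \cite{zip} solved it by showing that, in infinite dimension and up to isomorphism, $c_0$ is the only one. The nonseparable theory is the subject of \cite{accgm}.

Much less is known without local convexity. For $p<1$, results of Kalton \cite{k78} and Popov \cite{pop} imply that no nonzero $p$-Banach space is injective amongst $p$-Banach spaces; see \cite[Proposition 5.2(a)]{cgk}. The first separably injective $p$-Banach spaces were found by Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s \cite{cgk}, and they have density at least the continuum. The same paper constructs a separable $p$-Banach space $\Gp$ of almost universal disposition, which has the extension property for finite-dimensional spaces. An account of this circle of ideas can be found in \cite{cc}.

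The authors of \cite{cgk} ask in their Section 7.4 whether, for $p<1$, a nonzero separable $p$-Banach space can be separably injective amongst $p$-Banach spaces, and they expect that it cannot. We know of no later progress on this question. The methods of Sobczyk and Zippin are of no help, since such a space would have no nonzero continuous functionals.

We shall see that the expected answer is right, but only just. As soon as the exponent of the domain exceeds that of the range, separable examples do exist, and $\Gp$ is one of them.

\subsection{The plan of the paper}
The main result is Theorem~\ref{main}. Its positive half is proved in Section~\ref{sec:sob}: operators with values in $\Gp$ extend from $Y$ to a $p$-Banach space $X$ whenever $X/Y$ is separable and $q$-normable for some $q>p$. The key is a renorming of $X$ after which it is built from $Y$ by finite-dimensional push-outs.

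In Section~\ref{sec:disp} we show that a nonzero operator on $\Gp$ is bounded below on a copy of any given separable $p$-Banach space. It follows that the extensions above can be taken to be embeddings. Thus $\Gp$ is of isomorphic universal disposition for separable $q$-Banach spaces. This should be compared with the fact that isometric universal disposition forces density at least the continuum \cite{byh}, \cite[Proposition 4.2]{cgk}.

Section~\ref{sec:zip} contains the negative half. A category argument shows that, for $p<1$, a nonzero $p$-Banach space which is separably injective amongst $p$-Banach spaces is nonseparable. Under Martin's axiom its density is at least the continuum.

Section~\ref{sec:misc} answers three further questions from \cite{cgk} and says what remains open.

Several ideas are borrowed. Kalton \cite{k07} studied extension into $C(K)$-spaces through the functions $y\mapsto\|x+y\|$, and our renorming makes these functions isolated in the spirit of Ben Yaacov and Henson \cite{byh}. Allowing a new subspace to act only away from the earlier ones goes back to Aharoni \cite{ah}. Using a gap between two exponents to sum over all scales goes back to Assouad \cite{as}.

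\subsection{Quasi-Banach spaces}
The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. For $0<p\le1$, a $p$-norm is a homogeneous function $\|\cdot\|\ge0$, vanishing only at zero, such that $\|x+y\|^p\le\|x\|^p+\|y\|^p$. A $p$-Banach space is a space which is complete for the metric $\|x-y\|^p$. Every $q$-norm is a $p$-norm for $p\le q$, and quotients of $p$-Banach spaces by closed subspaces are again $p$-Banach spaces. A space is $q$-normable if it has an equivalent $q$-norm. Our general reference is \cite{kpr}.

Operators are linear and bounded. An embedding is an operator which is bounded below. Isometries need not be surjective.

\subsection{Injectivity and the space $\Gp$}
We follow the terminology of \cite{cgk}.

\begin{definition}
(a) A quasi-Banach space $E$ is \emph{separably injective amongst $q$-Banach spaces} if every operator $t:Y\to E$, where $Y$ is a subspace of a separable $q$-Banach space $X$, extends to an operator $X\to E$.

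(b) A $p$-Banach space $E$ is \emph{locally $1^+$-injective} if, for each $\e>0$, every operator $t:Y\to E$, where $Y$ is a subspace of a finite-dimensional $p$-Banach space $X$, has an extension $T:X\to E$ with $\|T\|\le(1+\e)\|t\|$.
\end{definition}

We need the following facts about $\Gp$ from \cite[Theorem 2.1 and Proposition 5.2(b)]{cgk}. It is a separable $p$-Banach space, it contains an isometric copy of every separable $p$-Banach space, and it is locally $1^+$-injective.

\begin{lemma}\label{finite}
Let $F$ be a finite-dimensional subspace of a separable $p$-Banach space $X$, and let $\e>0$. Every operator $t:F\to\Gp$ has an extension $T:X\to\Gp$ with $\|T\|\le(1+\e)\|t\|$.
\end{lemma}

\begin{proof}
Take an increasing sequence of finite-dimensional subspaces, starting with $F$, whose union is dense. Extend $t$ along it, losing a factor $1+\e_n$ at the $n$-th step, where $\prod_n(1+\e_n)\le1+\e$.
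\end{proof}

\section{A Sobczyk theorem for $\Gp$}\label{sec:sob}

The following theorem solves the existence problem for every pair of exponents.

\begin{theorem}\label{main}
Let $p,q\in(0,1]$. There is a nonzero separable $p$-Banach space which is separably injective amongst $q$-Banach spaces if and only if $p<q$ or $q=1$.
\end{theorem}

For $q=1$ one can take $c_0$. The ``only if'' part is proved in Section~\ref{sec:zip}. The case $p<q$ is contained in the next result, where $X$ need not be separable.

\begin{theorem}\label{sobczyk}
Let $0<p<q\le1$. There is a constant $\lambda=\lambda(p,q)$ with the following property. Let $Y$ be a closed subspace of a $p$-Banach space $X$ such that $X/Y$ is a separable $q$-Banach space, and let $E$ be a locally $1^+$-injective $p$-Banach space. Then every operator $t:Y\to E$ has an extension $T:X\to E$ with $\|T\|\le\lambda\|t\|$. If $X/Y$ is only separable and $q$-normable, an extension still exists.

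In particular, $\Gp$ is separably injective amongst $q$-Banach spaces.
\end{theorem}

The proof of Lemma~\ref{finite} breaks down when $Y$ is infinite-dimensional. The image of a new vector $x$ then has to respect all the numbers $\|x+y\|$ with $y\in Y$, and these are not controlled by a finite-dimensional part of $Y$. We shall change the $p$-norm so that they are.

Until the proof of Theorem~\ref{sobczyk} we assume that the quotient quasinorm of $W=X/Y$ is a $q$-norm. Let $\pi:X\to W$ be the quotient map and put $\theta=p/q\in(0,1)$. Fix finite-dimensional subspaces $0=W_0\subset W_1\subset\cdots$ of $W$ with dense union. Choose finite-dimensional subspaces $0=X_0\subset X_1\subset\cdots$ of $X$ such that $\pi[X_n]=W_n$ and
\begin{equation}\label{lift}
\text{each $w\in W_n$ has a preimage $u\in X_n$ with $\|u\|^p\le2\|w\|^p$.}
\end{equation}
To do this, take a finite $1/4$-net of the unit sphere of $W_n$ for the metric $\|\cdot\|^p$. Lift its points to vectors $u$ with $\|u\|^p\le3/2$ and add these to $X_{n-1}$. Successive approximation then gives (\ref{lift}). Finally, set
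$$
Z_n=\pi^{-1}[W_n]=X_n+Y,\qquad Z=\bigcup_nZ_n .
$$
Then $Z$ is dense in $X$.

The main work is done in the following lemma. The function it provides is not claimed to be subadditive.

\begin{lemma}\label{psi}
There are a function $\psi:Z\to[0,\infty)$ and a constant $L$, depending only on $\theta$, with the following properties.
\begin{itemize}
\item[(a)] $\psi(cx)=|c|^p\psi(x)$ and $\psi(x)\ge\|x\|^p$ for $x\in Z$ and $c\in\K$. If $x\in Y$, then $\psi(x)=\|x\|^p$.
\item[(b)] $\psi(x+z)\le\psi(x)+\|z\|^p+L\|\pi z\|^p$ for $x,z\in Z$.
\item[(c)] If $x\in Z_N$, then
$$\psi(x)=\inf\{\psi(b)+\|x-b\|^p: b\in X_N,\ x-b\in Y\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{step} is a pair $(u,n)$ with $n\ge1$ and $u\in X_n$. Its \emph{defect} at $w\in W$ is
$$
\Delta(w;u,n)=\max\Bigl\{0,\ \|w\|^q-4\dist(w,W_{n-1})^q,\ 4\|w-\pi u\|^q-\|w\|^q\Bigr\},
$$
where $\dist(w,W_n)=\min\{\|w-w'\|:w'\in W_n\}$. Since $W$ is $q$-normed,
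\begin{equation}\label{five}
\Delta(w+v;u,n)\le\Delta(w;u,n)+5\|v\|^q .
\end{equation}

A \emph{chain} for $w\in\bigcup_nW_n$ is a finite sequence of steps $(u_1,n_1),\dots,(u_m,n_m)$ whose \emph{remainders}
$$w_k=w-\pi(u_1+\dots+u_{k-1})$$
are nonzero for $k\le m$ and zero for $k=m+1$. The only chain for $0$ is the empty one. Put $A=4/(1-4^{-\theta})$ and $\Delta_k=\Delta(w_k;u_k,n_k)$. The \emph{cost} of the chain is
$$
\sum_{k=1}^m\Bigl(\|u_k\|^p+2A\,\Delta_k\|w_k\|^{p-q}\Bigr).
$$
We refer to the second summand as the \emph{penalty} of the $k$-th step. If $\pi x=w$, the \emph{value} of the chain at $x$ is its cost plus $\|x-\sum_ku_k\|^p$. Note that $x-\sum_ku_k\in Y$.

\emph{Standard chains.} We claim that every $w\in W_N$ has a chain with all defects zero and with $\sum_k\|u_k\|^p\le A\|w\|^p$.

If $w\ne0$, let $n$ be the least index with $\dist(w,W_n)^q\le\|w\|^q/4$. Then $1\le n\le N$. Take a point $w^*\in W_n$ nearest to $w$. By (\ref{lift}) it has a preimage $u\in X_n$ with $\|u\|^p\le2\|w^*\|^p\le4\|w\|^p$. The step $(u,n)$ has defect zero at $w$, and the remainder $w-w^*\in W_N$ satisfies $\|w-w^*\|^p\le4^{-\theta}\|w\|^p$.

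Now repeat the procedure with $w-w^*$, unless this is zero. Since $\dist(w-w^*,W_n)=\|w-w^*\|$, the next index is larger than $n$. So the process stops after at most $N$ steps, and the claim follows by summing a geometric series. We call a chain obtained in this way \emph{standard}.

Define $\psi(x)$ as the infimum of the values at $x$ of all chains for $\pi x$. Multiplying a chain by a scalar $c\ne0$ multiplies its defects by $|c|^q$ and its cost by $|c|^p$. The value at $x$ is never less than $\|x\|^p$. This proves (a).

\emph{Good chains.} Call a chain \emph{good} if $\Delta_k<\|w_k\|^q$ for every $k\le m$. Only good chains are needed to compute $\psi$. Indeed, suppose that $k$ is the first index with $\Delta_k\ge\|w_k\|^q$, and replace the steps from the $k$-th on by a standard chain for $w_k$. The new chain is good. The cost drops by at least
$$\sum_{j\ge k}\|u_j\|^p+2A\|w_k\|^p-A\|w_k\|^p,$$
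while the last term of the value grows by at most $\sum_{j\ge k}\|u_j\|^p+A\|w_k\|^p$. So the value does not increase.

By the definition of the defect, a good chain satisfies
\begin{equation}\label{good}
w_k\notin W_{n_k-1}\quad\text{and}\quad\|w_{k+1}\|^q<\tfrac12\|w_k\|^q\qquad(1\le k\le m).
\end{equation}

\emph{Proof of} (b). Let $v=\pi z$. If $v=0$, the chains for $\pi x$ and for $\pi(x+z)$ are the same and the inequality is clear. So let $\beta=\|v\|^q>0$.

Take a good chain for $\pi x$ and write $\alpha_j=\|w_j\|^q$. Let $k\le m+1$ be the first index with $\alpha_k<2\beta$. For $j<k$ we have $\|w_j+v\|^q\ge\alpha_j-\beta>0$. Hence the first $k-1$ steps, followed by a standard chain for $w_k+v$, form a chain for $\pi(x+z)$.

Let us compare the penalties of the $j$-th step, for $j<k$, in the two chains. As $\beta/\alpha_j\le1/2$,
$$
\|w_j+v\|^{p-q}\le(\alpha_j-\beta)^{\theta-1}\le\frac{\alpha_j^{\theta-1}}{1-\beta/\alpha_j}\le\alpha_j^{\theta-1}\Bigl(1+\frac{2\beta}{\alpha_j}\Bigr).
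$$
Using (\ref{five}) and $\Delta_j<\alpha_j$ we get
$$
\Delta(w_j+v;u_j,n_j)\|w_j+v\|^{p-q}\le(\Delta_j+5\beta)\Bigl(1+\frac{2\beta}{\alpha_j}\Bigr)\alpha_j^{\theta-1}\le(\Delta_j+12\beta)\alpha_j^{\theta-1}.
$$
By (\ref{good}), $\alpha_j\ge2^{k-j}\beta$ for $j<k$. So these penalties grow in total by at most
$$
24A\sum_{j<k}\beta\alpha_j^{\theta-1}\le24A\beta^\theta\sum_{i\ge1}2^{-i(1-\theta)}=\frac{24A}{2^{1-\theta}-1}\,\|v\|^p .
$$

Next, $\|w_k+v\|^p\le(3\beta)^\theta\le3\|v\|^p$, so the standard part costs at most $3A\|v\|^p$. The last term of the value grows by at most
$$\|z\|^p+\sum_{j\ge k}\|u_j\|^p+3A\|v\|^p,$$
and the middle sum has been removed from the cost. Adding up, we obtain (b) with $L=6A+24A/(2^{1-\theta}-1)$.

\emph{Proof of} (c). The inequality $\le$ is (b), applied to $b$ and $x-b$. For the converse take a good chain for $\pi x\in W_N$. If $w_k\in W_N$, then (\ref{good}) gives $n_k\le N$, and so $w_{k+1}\in W_N$. By induction all the $u_k$ lie in $X_N$, and hence so does $b=\sum_ku_k$. As $\psi(b)$ is at most the cost of the chain, $\psi(b)+\|x-b\|^p$ is at most its value at $x$.
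\end{proof}

The gap between $p$ and $q$ is now used a second time, to make $\psi$ subadditive.

\begin{proposition}\label{renorm}
There are a $p$-norm $\tn\cdot$ on $Z$ and a constant $C$, depending only on $\theta$, such that $\|x\|^p\le\tn x^p\le C\|x\|^p$ on $Z$, the two $p$-norms agree on $Y$, and
\begin{equation}\label{pushout}
\tn x^p=\inf\{\tn b^p+\|x-b\|^p: b\in X_N,\ x-b\in Y\}\qquad(x\in Z_N).
\end{equation}
\end{proposition}

\begin{proof}
Put $K=L/(1-\theta)$ and
$$\tn x^p=K\|\pi x\|^p+\psi(x).$$
Lemma~\ref{psi} gives homogeneity, the agreement on $Y$ and (\ref{pushout}). It also gives the two estimates, with $C=1+K+L$; for the upper one apply (b) at the point $0$.

It remains to check the $p$-triangle inequality. If $0\le\beta\le\alpha$, then $(\alpha+\beta)^\theta\le\alpha^\theta+\theta\beta^\theta$ by concavity. So, if $x,z\in Z$ and $\|\pi z\|\le\|\pi x\|$,
$$
\|\pi(x+z)\|^p\le\bigl(\|\pi x\|^q+\|\pi z\|^q\bigr)^\theta\le\|\pi x\|^p+\theta\|\pi z\|^p .
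$$
Since $\theta K+L=K$ and $\|z\|^p\le\psi(z)$, part (b) of the lemma yields
$$
\tn{x+z}^p\le\tn x^p+(\theta K+L)\|\pi z\|^p+\|z\|^p\le\tn x^p+\tn z^p .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobczyk}]
Assume first that $W$ is $q$-normed and $\|t\|=1$. Fix numbers $1=c_0<c_1<\dots<2$. We construct linear maps $T_n:Z_n\to E$, each extending the previous one, with $T_0=t$ and $\|T_nx\|\le c_n\tn x$.

Suppose $T_n$ is given. As $E$ is locally $1^+$-injective, the restriction of $T_n$ to $Z_n\cap X_{n+1}$ extends to a linear map $S:X_{n+1}\to E$ with $\|Sb\|\le c_{n+1}\tn b$. The maps $T_n$ and $S$ agree where both are defined, so together they define $T_{n+1}$ on $Z_n+X_{n+1}=Z_{n+1}$. If $x\in Z_{n+1}$, $b\in X_{n+1}$ and $x-b\in Y$, then
$$
\|T_{n+1}x\|^p\le\|Sb\|^p+\|t(x-b)\|^p\le c_{n+1}^p\bigl(\tn b^p+\|x-b\|^p\bigr).
$$
By (\ref{pushout}), $\|T_{n+1}x\|\le c_{n+1}\tn x$.

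The union of the maps $T_n$ extends by continuity to an operator $T:X\to E$ with $\|T\|\le2C^{1/p}$.

If $W$ is only $q$-normable, take an equivalent $q$-norm $|\cdot|\ge\|\cdot\|$ on it and renorm $X$ by $\max(\|x\|,|\pi x|)$. This is a $p$-norm which is unchanged on $Y$ and induces $|\cdot|$ on $W$, so the first case applies.

The last assertion follows because $q$-Banach spaces are $p$-Banach spaces and their quotients are $q$-normed.
\end{proof}

The spaces $\Gp$ with $0<p<1$ are pairwise nonisomorphic, since $\Gp$ contains $\ell_p$ and so is not $q$-normable for any $q>p$. Thus, in contrast with Zippin's theorem, there are continuum many separable quasi-Banach spaces which are separably injective amongst Banach spaces.

\section{Universal disposition for separable spaces}\label{sec:disp}

In this section $0<p<1$. Our aim is to turn the extensions given by Theorem~\ref{sobczyk} into embeddings.

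\begin{theorem}\label{disposition}
Let $p<q\le1$. There is a constant $D=D(p,q)$ with the following property. Let $Y$ be a proper closed subspace of $\Gp$ and let $g:Y\to X$ be an isometry into a $p$-Banach space, such that $X/g[Y]$ is a separable $q$-Banach space. Then there is an operator $f:X\to\Gp$ with $f(g(y))=y$ for $y\in Y$ and
$$D^{-1}\|x\|\le\|f(x)\|\le D\|x\|\qquad(x\in X).$$
\end{theorem}

The theorem applies to every isometry from a closed subspace of $\Gp$ into a separable $q$-Banach space, because such a subspace is necessarily proper.

The proof rests on a phenomenon with no convex counterpart. A $p$-norm can decrease at the largest possible rate in all the directions of a subspace at once.

\begin{lemma}\label{cusp}
Let $R=2/(1-2^{p-1})$. For every nonzero separable $p$-Banach space $V$ there are a separable $p$-Banach space $\widehat V$, an operator $\imath:V\to\widehat V$ with $\|\imath\|\le1$ and a vector $w\in\widehat V$ such that $\|w\|^p=R$ and
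$$\|w-\imath v\|^p\le R-1\qquad\text{whenever }\|v\|=1.$$
\end{lemma}

\begin{proof}
Add a new vector $w$ to $V$ and define a $p$-seminorm on $\K w\oplus V$ by
$$
\|z\|^p=\inf\Bigl\{(R-1)\sum_i|c_i|^p+\|v\|_V^p:\ z=\sum_ic_i(w-v_i)+v\Bigr\},
$$
where the sums are finite, $v\in V$ and the $v_i$ are unit vectors of $V$. Let $\widehat V$ be the associated $p$-Banach space. Everything is clear except the inequality $\|w\|^p\ge R$.

In a representation of $w$ one has $\sum_ic_i=1$ and $v=\sum_ic_iv_i$. Let $\kappa$ denote the quantity inside the infimum. Assume that $a=|c_1|$ is the largest of the $|c_i|$ and put $s=\sum_{i>1}|c_i|^p$. Note that $(R-2)2^{1-p}=R$.

If $a\le1/2$, then $\sum_i|c_i|^p\ge2^{1-p}\sum_i|c_i|\ge2^{1-p}$, and so $\kappa\ge(R-1)2^{1-p}\ge R$.

Otherwise we use $\|v\|_V^p\ge a^p-s$, which gives $\kappa\ge Ra^p+(R-2)s$. This is at least $R$ if $a\ge1$. If $1/2<a<1$, then $s\ge(1-a)^p\ge2^{1-p}(1-a)$, whence $\kappa\ge Ra+R(1-a)=R$.
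\end{proof}

\begin{proposition}\label{fix}
Let $T:\Gp\to E$ be a nonzero operator into a $p$-Banach space, let $V$ be a separable $p$-Banach space and let $0<\e<1$. Then there is an operator $S:V\to\Gp$ such that $\|S\|^p\le1+\e$ and
$$\|TSv\|^p\ge(1-\e)\|T\|^p\|v\|^p\qquad(v\in V).$$
\end{proposition}

\begin{proof}
We may assume that $V\ne0$ and $\|T\|=1$. Let $\delta=\e/(2R)$ and pick $x\in\Gp$ with $\|x\|^p=R$ and $\|Tx\|^p\ge(1-\delta)R$. By Lemma~\ref{finite} there is an operator $\widehat S:\widehat V\to\Gp$ with $\widehat Sw=x$ and $\|\widehat S\|^p\le1+\delta$. Put $S=\widehat S\circ\imath$. For a unit vector $v\in V$,
$$
\|TSv\|^p\ge\|Tx\|^p-\|T\widehat S(w-\imath v)\|^p\ge(1-\delta)R-(1+\delta)(R-1)\ge1-\e .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disposition}]
We regard $Y$ as a subspace of $X$ through $g$. Let $\pi:X\to X/Y$ and $Q:\Gp\to\Gp/Y$ be the quotient maps. As $Y$ is proper, $\|Q\|=1$.

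By Theorem~\ref{sobczyk} the inclusion $Y\to\Gp$ has an extension $T:X\to\Gp$ with $\|T\|\le\lambda$. Since $QT$ vanishes on $Y$, we have $\|QTx\|\le\lambda\|\pi x\|$. Proposition~\ref{fix}, applied to $Q$, gives $S:X/Y\to\Gp$ with $\|S\|^p\le2$ and $\|QS\pi x\|^p\ge\frac12\|\pi x\|^p$. Put
$$f=T+M\,S\pi,\qquad\text{where }M^p=2(\lambda^p+1).$$
Then $f$ is the identity on $Y$, we have $\|f\|^p\le\lambda^p+2M^p$, and
$$
\|f(x)\|^p\ge\|Qf(x)\|^p\ge\bigl(\tfrac12M^p-\lambda^p\bigr)\|\pi x\|^p=\|\pi x\|^p .
$$
Given $x\in X$, choose $y\in Y$ with $\|x-y\|^p\le2\|\pi x\|^p$. Writing $x=y+(x-y)$ and $y=f(x)-f(x-y)$, we obtain
$$
\|x\|^p\le\|f(x)\|^p+(1+\|f\|^p)\|x-y\|^p\le(3+2\|f\|^p)\|f(x)\|^p .\qedhere
$$
\end{proof}

\section{The critical exponent}\label{sec:zip}

We now turn to the case $q=p$. Let $\cov$ denote the least number of nowhere dense sets which cover the Baire space $\N^\N$. This cardinal is uncountable by Baire's theorem, and it equals the continuum under Martin's axiom or the continuum hypothesis; see \cite{bj}.

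\begin{theorem}\label{zippin}
Let $0<p<1$ and let $E$ be a nonzero $p$-Banach space which is separably injective amongst $p$-Banach spaces. Then $\dens E\ge\cov$. In particular, $E$ is not separable.
\end{theorem}

We shall exhibit a family of extension problems indexed by the Baire space. If $E$ is small, then the solutions of many of these problems have to agree approximately on any given vector. This allows us to combine pieces of different solutions, and leads to a contradiction.

Let $\mathcal T$ be the set of all finite sequences $s=((n_1,i_1),\dots,(n_k,i_k))$ with $n_j\in\N$ and $i_j\in\{0,1\}$, the empty sequence included. We write $|s|=k$. Let $P$ be the $\ell_p$-space with basis $(e_s)_{s\in\mathcal T}$, normalized by $\|e_s\|^p=2^{-|s|}$.

A \emph{splitting} is a pair $\sigma=(s,n)\in\mathcal T\times\N$. Its \emph{root} is $s$, its \emph{halves} are $\sigma0=s^\frown(n,0)$ and $\sigma1=s^\frown(n,1)$, and its \emph{weight} is $\mu(\sigma)=2^{-|s|}$. Let $\Sigma$ be the countable set of all splittings. We order it by letting $\sigma<\sigma'$ if the root of $\sigma'$ equals or extends a half of $\sigma$. Put
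$$r_\sigma=e_s-e_{\sigma0}-e_{\sigma1},$$
and let $H$ be the closed linear span of the vectors $r_\sigma$ in $P$.

\begin{lemma}\label{coefficients}
If $z=\sum_\sigma a_\sigma r_\sigma$ is a finite sum and $\sigma_1<\dots<\sigma_k$, then
$$\sum_{j=1}^k\mu(\sigma_j)|a_{\sigma_j}|^p\le2\|z\|^p .$$
In particular, the vectors $r_\sigma$ are linearly independent.
\end{lemma}

\begin{proof}
For $s\in\mathcal T$ as above, let $I_s\subset[0,1)$ be the dyadic interval of length $2^{-|s|}$ whose binary digits are the second coordinates of the terms of $s$. The formula $Ue_s=1_{I_s}$ defines an operator $U:P\to L_p$ of quasinorm one, which vanishes on every $r_\sigma$.

Let $h$ be a half of $\sigma$, and let $R_h$ be the coordinate projection of $P$ onto the sequences which equal or extend $h$. Then $R_hr_\sigma=-e_h$, while $R_hr_{\sigma'}$ is $0$ or $r_{\sigma'}$ for $\sigma'\ne\sigma$. Hence $UR_hz=-a_\sigma1_{I_h}$, and so
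$$\|R_hz\|^p\ge\tfrac12\mu(\sigma)|a_\sigma|^p .$$

For $j<k$, let $h_j$ be the half of $\sigma_j$ which is not an initial segment of the root of $\sigma_{j+1}$. Let $h_k$ be either half of $\sigma_k$. The vectors $R_{h_j}z$ are restrictions of $z$ to pairwise disjoint sets, and the inequality follows.
\end{proof}

Next we describe the space in which our operators take their values. Let $\Sigma^*$ be the set of nonempty finite sequences of splittings, and let $\last(\beta)$ be the last term of $\beta\in\Sigma^*$. Call a finite set $I\subset\Sigma^*$ \emph{admissible} if
$$\last(\beta)<\last(\beta')\quad\text{or}\quad\last(\beta')<\last(\beta)$$
whenever $\beta,\beta'\in I$ and $\beta$ is a proper initial segment of $\beta'$. Let $V$ be the completion of the vector space with basis $(y_\beta)_{\beta\in\Sigma^*}$ under the $p$-norm
$$
\Bigl\|\sum_\beta c_\beta y_\beta\Bigr\|^p=\sup\Bigl\{\sum_{\beta\in I}|c_\beta|^p: I\text{ admissible}\Bigr\}.
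$$
It is a separable $p$-Banach space.

For $\xi\in\Sigma^\N$ put
$$t_\xi(r_\sigma)=\mu(\sigma)^{1/p}\,y_{\xi|k}$$
if $\sigma$ occurs in $\xi$ for the first time at place $k$, and put $t_\xi(r_\sigma)=0$ if $\sigma$ does not occur in $\xi$. Here $\xi|k$ consists of the first $k$ terms of $\xi$. In an admissible set of initial segments of $\xi$, the last terms are linearly ordered by $<$. By Lemma~\ref{coefficients}, $t_\xi$ therefore defines an operator $H\to V$ with $\|t_\xi\|^p\le2$.

\begin{proposition}\label{baire}
Let $J:V\to E$ be an embedding into a $p$-Banach space with $\dens E<\cov$. Then, for some $\xi\in\Sigma^\N$, the operator $Jt_\xi:H\to E$ has no extension to $P$.
\end{proposition}

\begin{proof}
We may assume that $\|Jv\|\ge\|v\|$ for all $v\in V$. Suppose that each $Jt_\xi$ has an extension $T_\xi:P\to E$.

Give $\Sigma^\N$ the product topology. For a finite sequence $\gamma$, let $[\gamma]$ be the set of all $\xi$ which extend $\gamma$. Call a subset of $\Sigma^\N$ \emph{small} if it is covered by at most $\dens E$ nowhere dense sets. For separable $E$ this just means meagre. A union of at most $\dens E$ small sets is small, and $\Sigma^\N$ is not small.

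Say that $\mathcal A$ is \emph{thick at} $\gamma$ if $\mathcal A\cap[\gamma']$ is not small for any $\gamma'$ extending $\gamma$. If $\mathcal A\subset[\beta]$ is not small, then it is thick at some $\gamma$ extending $\beta$. Otherwise the countably many sets $[\gamma']\subset[\beta]$ which meet $\mathcal A$ in a small set would have dense union in $[\beta]$, and $\mathcal A$ would be small.

Choose an integer $M$ such that $\{\xi:\|T_\xi\|^p\le M\}$ is not small. Put $m=2M+2$ and $\e=2^{-m-2}$. For each binary word $\tau$ of length at most $m$ we construct a point $s_\tau\in\mathcal T$ with $|s_\tau|=|\tau|$, a vector $u_\tau\in E$, a finite sequence $\gamma_\tau$ and a set $\mathcal A_\tau$, thick at $\gamma_\tau$, such that
\begin{equation}\label{decide}
\|T_\xi\|^p\le M\quad\text{and}\quad\|T_\xi e_{s_\tau}-u_\tau\|^p\le\e\qquad(\xi\in\mathcal A_\tau).
\end{equation}
For the empty word take $s_\varnothing=\varnothing$. Since $E$ is covered by $\dens E$ balls of any given radius, there is $u_\varnothing$ for which the set $\mathcal A_\varnothing$ of all $\xi$ satisfying (\ref{decide}) is not small. It is then thick at some $\gamma_\varnothing$.

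Suppose that the objects attached to $\tau$ are given and $|\tau|<m$. Choose a splitting $\sigma_\tau$ with root $s_\tau$ which does not occur in $\gamma_\tau$, and put
$$
\beta_\tau=\gamma_\tau{}^\frown\sigma_\tau,\qquad s_{\tau0}=\sigma_\tau0,\qquad s_{\tau1}=\sigma_\tau1 .
$$
The set $\mathcal A_\tau\cap[\beta_\tau]$ is not small. Hence there are $u_{\tau0},u_{\tau1}\in E$ such that
$$
\mathcal B=\{\xi\in\mathcal A_\tau\cap[\beta_\tau]:\|T_\xi e_{s_{\tau i}}-u_{\tau i}\|^p\le\e\text{ for }i=0,1\}
$$
is not small. This set is thick at some $\gamma$ extending $\beta_\tau$. We put $\mathcal A_{\tau0}=\mathcal A_{\tau1}=\mathcal B$ and $\gamma_{\tau0}=\gamma_{\tau1}=\gamma$, which completes the construction.

For any $\xi\in\mathcal B$ we have $T_\xi r_{\sigma_\tau}=2^{-|\tau|/p}Jy_{\beta_\tau}$. Therefore
$$
\bigl\|u_\tau-u_{\tau0}-u_{\tau1}-2^{-|\tau|/p}Jy_{\beta_\tau}\bigr\|^p\le3\e\qquad(|\tau|<m).
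$$
Put $y=\sum_{|\tau|<m}2^{-|\tau|/p}y_{\beta_\tau}$ and add these inequalities. The sum telescopes, and (\ref{decide}) gives $\|u_\tau\|^p\le2^{-|\tau|}M+\e$. So
\begin{equation}\label{upper}
\|Jy\|^p\le\|u_\varnothing\|^p+\sum_{|\tau|=m}\|u_\tau\|^p+3(2^m-1)\e\le2M+2^{m+2}\e=2M+1 .
\end{equation}

On the other hand, the sequences $\beta_\tau$ are distinct and form an admissible set. Indeed, if $\tau$ is a proper initial segment of $\tau'$, then $\beta_\tau$ is a proper initial segment of $\beta_{\tau'}$ and $\sigma_\tau<\sigma_{\tau'}$. If $\tau$ and $\tau'$ are incomparable, we may assume that they begin with $\rho0$ and $\rho1$ for some word $\rho$. Then $\beta_\tau$ and $\beta_{\tau'}$ begin with $\beta_{\rho0}$ and $\beta_{\rho1}$, which have the same length and different last terms. So neither is an initial segment of the other.

Consequently
$$\|Jy\|^p\ge\|y\|^p\ge\sum_{|\tau|<m}2^{-|\tau|}=m=2M+2,$$
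which contradicts (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zippin}]
Take a nonzero operator from a line in $\Gp$ to $E$ and extend it to $\Gp$. By Proposition~\ref{fix} there is an embedding $J:V\to E$. Since $P$ is separable, all the operators $Jt_\xi$ extend to $P$. Now Proposition~\ref{baire} gives $\dens E\ge\cov$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence follows from Theorem~\ref{sobczyk} if $p<q$, and from Sobczyk's theorem if $q=1$. In the remaining case $q\le p$ and $q<1$. Then every $p$-Banach space is a $q$-Banach space, and Theorem~\ref{zippin} applies with $q$ in place of $p$.
\end{proof}

\section{Miscellaneous remarks and questions}\label{sec:misc}

Throughout this section $0<p<1$.

\subsection{$K$-spaces and quotients of $\Gp$}
A quasi-Banach space $X$ is a $K$-space if every surjective operator from a quasi-Banach space onto $X$ with one-dimensional kernel has a right inverse. Section 7.5 of \cite{cgk} asks whether $\Gp$ is a $K$-space and whether it is isomorphic to its quotient by a line. Both questions are settled by means of Kalton's theorem that $L_p$ is a $K$-space \cite{k3}.

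\begin{proposition}
The space $\Gp$ is a $K$-space. It is not isomorphic to its quotient by any line.
\end{proposition}

\begin{proof}
Let $Q:X\to\Gp$ be a surjective operator with one-dimensional kernel. By the Aoki--Rolewicz theorem we may assume that the quasinorm of $X$ is continuous. Every operator from a $K$-space into $\Gp$ lifts through $Q$, as one sees by forming the pull-back. For operators on $L_p$ the lifting is unique, because $L_p^*=0$. By the open mapping theorem there is $C$ such that the lifting of any $S:L_p\to\Gp$ has quasinorm at most $C\|S\|$.

Let $F$ be a finite-dimensional subspace of $\Gp$, and identify it with the constant functions in $L_p(F)$. By Lemma~\ref{finite} the inclusion of $F$ extends to $S:L_p(F)\to\Gp$ with $\|S\|\le2$. As $L_p(F)$ is isomorphic to $L_p$ for $F\ne0$, this operator has a lifting $\widetilde S$. For $x\in F$, the operator $h\mapsto\widetilde S(hx)$ on $L_p$ is the lifting of $h\mapsto S(hx)$. Taking $h=1$ we get $\|\widetilde Sx\|\le2C\|x\|$.

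Thus $Q$ has a linear section $s_F$ over $F$ with $\|s_F\|\le2C$. For each $x$, the vectors $s_F(x)$ lie in a compact subset of the affine line $Q^{-1}(x)$. Their limits along an ultrafilter refining the order filter on the finite-dimensional subspaces define a right inverse of $Q$.

Finally, $\Gp$ has no nonzero continuous functionals, by Proposition~\ref{fix}. So no line is complemented in it, and its quotient by a line is not a $K$-space.
\end{proof}

\subsection{Mazur's rotations problem}
The space $\Gp$ is almost isotropic. In \cite[Section 7.1]{cgk} it is left undecided whether it is isotropic, that is, whether its surjective isometries act transitively on its unit sphere. They do not.

\begin{proposition}
A separable $p$-Banach space which contains an isometric copy of $\ell_p^2$ is not isotropic.
\end{proposition}

\begin{proof}
Let $x,a$ be the unit vector basis of that copy. The surjective isometries form a Polish group in the strong operator topology, and $\mathcal U=\{u:\|ua-a\|<1\}$ is a neighbourhood of the identity. By Effros' theorem \cite{eff}, the orbit maps of a continuous transitive action of a Polish group on a Polish space are open. So, if the space were isotropic, $\mathcal Ux$ would be a neighbourhood of $x$ in the unit sphere.

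For $u\in\mathcal U$ and $s>0$ we have
$$\|ux-sa\|^p\ge\|u(x-sa)\|^p-s^p\|ua-a\|^p>1 .$$
But the unit vectors $y_s=(1-s^p)^{1/p}x+sa$ tend to $x$ as $s\to0$, and they satisfy $\|y_s-sa\|<1$. Hence none of them lies in $\mathcal Ux$.
\end{proof}

This only removes one candidate. We do not settle Mazur's problem, either for Banach or for quasi-Banach spaces.

\subsection{Open questions}
By Proposition~\ref{fix}, every nonzero quotient of $\Gp$ contains a copy of $\Gp$, and so does every nonzero complemented subspace. We have not been able to decide whether every nonzero complemented subspace is isomorphic to $\Gp$, which is also asked in \cite{cgk}.

Theorem~\ref{zippin} shows that, under Martin's axiom, the separably injective spaces of density continuum constructed in \cite{cgk} are as small as possible. We do not know whether this can be proved in ${\sf ZFC}$.

Finally, it would be interesting to describe all the separable $p$-Banach spaces which can play the role of $X/Y$ in Theorem~\ref{sobczyk}. They include $\ell_p$, which is projective, and every space which is $q$-normable for some $q>p$. They do not include the space $P/H$ of Section~\ref{sec:zip}.

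\end{document}
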